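\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[lmargin=35mm,rmargin=35mm,tmargin=34mm,bmargin=34mm]{geometry}
\renewcommand{\baselinestretch}{1.15}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ES}{ES}

\begin{document}

\title[Empty Pentagons]{A Short Proof that Large Point Sets contain\\ Many Collinear Points or an Empty Pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abel et al.\ proved that a finite planar point set with no $\ell$ collinear points and no empty pentagon has size bounded in terms of $\ell$. We give a short proof, which deletes two sides of one convex polygon and makes no use of convex layers. It shows that such a set has at most $6\ell-12$ points in convex position, for each $\ell\geq3$.
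\end{abstract}

\maketitle

\section{Introduction}

Ten points in general position always determine an empty pentagon, whereas a square grid of any size determines none. Abel et al.~\cite{Abel} showed that long lines, like those of the grid, are the only obstruction. The purpose of this paper is to give a short proof of their theorem.

\subsection{Definitions}

All point sets are finite subsets of the plane. A point of a set $P$ is a \emph{boundary point} if it lies on the boundary of the convex hull $\conv(P)$, and a \emph{corner} if it is a vertex of $\conv(P)$. A set is in \emph{convex position} if all its points are boundary points, and in \emph{strictly convex position} if all are corners. A \emph{pentagon} of $P$ is the convex hull of five points of $P$ in strictly convex position. It is a \emph{$5$-hole} (or \emph{empty pentagon}) if it contains no further point of $P$, even on its boundary.

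Suppose that $P$ is not collinear. An \emph{edge} of $P$ is a segment joining two consecutive boundary points. Let $e(P)$ be the number of edges, which is also the number of boundary points. A \emph{side} of $P$ is the set of all points of $P$ on the closed segment joining two consecutive corners.

\subsection{Erd\H{o}s-Szekeres Theorem}

The only result that we use without proof is due to Erd\H{o}s and Szekeres~\cite{ES35}: for each $k$, every sufficiently large set in \emph{general position} (no three points collinear) has $k$ points in convex position. Let $\ES(k)$ denote the least size that suffices. Suk~\cite{Suk} proved that $\ES(k)=2^{k+o(k)}$.

\subsection{Empty Polygons}

Large sets in general position contain empty pentagons~\cite{Harborth} and empty hexagons~\cite{Gerken,Nicolas}, but need not contain empty heptagons~\cite{Horton}. Abel et al.\ extended the first of these results as follows.

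\begin{theorem}[\cite{Abel}]
\label{thm:Main}
Let $\ell\geq2$ be an integer. If $|P|\geq\ES\bigl(\frac{(2\ell-1)^\ell-1}{2\ell-2}\bigr)$, then $P$ has
\begin{itemize}
\item $\ell$ collinear points, or
\item a $5$-hole.
\end{itemize}
\end{theorem}

We deduce it from the next theorem (proved in Section~\ref{sec:Pentagons}), which shows that $\ES(6\ell-11)$ points are already enough when $\ell\geq3$.

\begin{theorem}
\label{thm:Convex}
Let $\ell\geq3$ be an integer. If some $6\ell-11$ points of $P$ are in convex position, then $P$ has
\begin{itemize}
\item $\ell$ collinear points, or
\item a $5$-hole.
\end{itemize}
\end{theorem}

The proof in \cite{Abel}, modelled on Valtr's treatment of hexagons~\cite{Valtr}, starts from a minimal convex polygon. It builds $\ell$ nested convex layers and follows a sequence of edges through them, distinguishing three ways in which successive edges can be aligned.

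The closest work to ours is by Bar\'at et al.~\cite{Barat}. They proved Theorem~\ref{thm:Convex} with $8\ell$ in place of $6\ell-11$, and they report that Cibulka and Kyn\v{c}l obtained a similar result. By a further argument they lowered the bound in Theorem~\ref{thm:Main} to $328\ell^2$, which is optimal up to a constant factor; we do not reprove this quadratic bound. We borrow three ideas from \cite[Section~2]{Barat}: minimality limits the number of points uncovered by deleting part of the polygon; three non-collinear points beyond an inner edge give a $5$-hole; and outer and inner points can be paired off, in order, by a few lines.

What is new here is that we delete only the two sides at one corner, and view the uncovered path from another boundary point of the \emph{same} polygon. One count of edges and one comparison of angles then complete the proof. This replaces the study of the second layer in \cite{Barat}, which needs a lower bound on its size, a special starting edge, a case analysis showing that a row of quadrilaterals is convex, and a covering of the layer by their sectors.

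\subsection{Big Line or Big Clique Conjecture}

Two points of $P$ are \emph{visible} if no point of $P$ lies strictly between them. K\'ara, P\'or and Wood~\cite{KPW} conjectured that, for all $k$ and $\ell$, a large enough set has $\ell$ collinear points or $k$ pairwise visible points. The corners of a $5$-hole are pairwise visible, so Theorem~\ref{thm:Main} gives the case $k=5$, as observed in \cite{Abel}. Bonnet~\cite{Bonnet} recently settled the case $k=6$ and $\ell=4$.

\section{Points in Convex Position}

It is well known that general position can be dropped from the Erd\H{o}s-Szekeres Theorem; see \cite{Abel}. We include the usual perturbation argument.

\begin{lemma}
\label{lem:ES}
If $|P|\geq\ES(k)$, then some $k$ points of $P$ are in convex position.
\end{lemma}

\begin{proof}
If a subset of $P$ is not in convex position, then one of its points is interior to its convex hull, and this remains true after any sufficiently small perturbation. Since $P$ has finitely many subsets, we can perturb $P$ into general position without bringing any new subset into convex position. Now apply the Erd\H{o}s-Szekeres Theorem.
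\end{proof}

\section{Almost Empty Pentagons}

The next lemma is a form of the nearest-point argument used in \cite{Abel,Barat}.

\begin{lemma}
\label{lem:Almost}
Let $p,z,q$ be consecutive corners of a pentagon $C$ of $P$. Suppose that every point of $P$ in the interior of $C$ lies strictly on the same side of the line $pq$ as $z$. Then $P$ has a $5$-hole.
\end{lemma}

\begin{proof}
Choose such a pentagon $C$ with minimum area, and suppose that some point $c\in P\cap C$ is not a corner of $C$. If $c$ is interior to $C$, then it is interior to the triangle $pzq$; replace $z$ by $c$. Otherwise $c$ lies between two consecutive corners, one of which is neither $p$ nor $q$; replace that corner by $c$. In both cases we obtain a smaller pentagon, contained in $C$, that satisfies the hypothesis with the same diagonal $pq$. This contradiction shows that $C$ is a $5$-hole.
\end{proof}

\section{Empty Pentagons}
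\label{sec:Pentagons}

\begin{proof}[Proof of Theorem~\ref{thm:Convex}]
Let $P$ be a counterexample with the fewest points. The points of $P$ in the convex hull of the given $6\ell-11$ points also form a counterexample, so they are all of $P$. Hence $e(P)\geq6\ell-11$.

Let $v$ be any corner of $P$, and let $S$ and $T$ be the two sides containing $v$. Put $X:=S\cup T$ and $Q:=P-X$. Then
$$m:=|X|=|S|+|T|-1\leq2\ell-3\enspace.$$
Thus $Q$ retains at least $4\ell-8\geq\ell$ boundary points of $P$, and so it is not collinear. Write $X=\{x_1,\dots,x_m\}$, where $a,x_1,\dots,x_m,b$ are consecutive boundary points of $P$.

The edges of $P$ with no end in $X$ form a path from $b$ to $a$, and they are all edges of $Q$. Call the other edges of $Q$ \emph{exposed}. They form a path $w_1,\dots,w_r$ with $w_1=a$ and $w_r=b$, and the points $w_2,\dots,w_{r-1}$ are interior to $\conv(P)$; see Figure~\ref{fig:Proof}.

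\begin{figure}[htb]
\centering
\newcommand{\config}{%
\draw (-3.4,.2)--(-3,1.5)--(0,3)--(3,1.5)--(3.4,.2)--(2.4,-1.3)--(0,-2)--(-2.4,-1.3)--cycle;
\draw[very thick] (-3.4,.2)--(-2,1.3)--(-.5,1.8)--(1.9,1.4)--(3.4,.2);
\foreach \pt in {(-3.4,.2),(-3,1.5),(-1.5,2.25),(0,3),(1.2,2.4),(3,1.5),(3.4,.2),(2.4,-1.3),(0,-2),(-2.4,-1.3),(-2,1.3),(-.5,1.8),(1.9,1.4)}
  \fill \pt circle (2.8pt);}
\begin{tikzpicture}[scale=.68,font=\small]
\begin{scope}
\filldraw[fill=black!15] (-.5,1.8)--(-1.5,2.25)--(0,3)--(1.2,2.4)--(1.9,1.4)--cycle;
\config
\node[above] at (0,3) {$v$};
\node[above left] at (-1.5,2.25) {$s$};
\node[above right] at (1.2,2.4) {$t$};
\node[below] at (-.5,1.8) {$p$};
\node[below] at (1.9,1.4) {$q$};
\node[left] at (-3.4,.2) {$a$};
\node[right] at (3.4,.2) {$b$};
\node at (0,-.2) {$\conv(Q)$};
\node at (-3.3,-2.1) {(a)};
\end{scope}
\begin{scope}[xshift=9.6cm]
\filldraw[fill=black!15] (0,-2)--(-.5,1.8)--(0,3)--(1.2,2.4)--(1.9,1.4)--cycle;
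\config
\node[above left] at (-3,1.5) {$x_1$};
\node[above] at (0,3) {$x_i$};
\node[above right] at (1.2,2.4) {$x_{i+1}$};
\node[above right] at (3,1.5) {$x_m$};
\node[left] at (-3.4,.2) {$w_1$};
\node[right] at (3.4,.2) {$w_r$};
\node at (-.9,1.2) {$w_i$};
\node at (2.2,.4) {$w_{i+1}$};
\node[below] at (0,-2) {$z$};
\node at (-3.3,-2.1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The two uses of Lemma~\ref{lem:Almost}. Exposed edges are thick.}
\label{fig:Proof}
\end{figure}

\begin{claim}
\label{claim:Short}
$r\leq m$.
\end{claim}

\begin{proof}
We first show that each exposed edge $pq$ is an edge of $P-S$ or of $P-T$. Let $H$ be the open half-plane bounded by the line $pq$ that misses $Q$. It suffices to show that $P\cap H$ is contained in $S$ or in $T$. If not, then $H$ contains points $s\in S-v$ and $t\in T-v$. The part of the boundary of $\conv(P)$ in $H$ is connected and avoids $a$, so it contains $v$. Now $p,q,s,v,t$ are the corners of a pentagon, since each of the lines $pq$, $sv$ and $vt$ has the other three points strictly on one side; see Figure~\ref{fig:Proof}(a). The interior of this pentagon misses $Q$ because it lies in $H$, and misses $X$ because it is interior to $\conv(P)$. Lemma~\ref{lem:Almost} gives a $5$-hole, which is a contradiction.

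Since $\conv(P-S)$ misses $S$, the set $P-S$ has no $5$-hole. By minimality,
$$e(P-S)<6\ell-11\leq e(P)\enspace.$$
Deleting $S$ from $P$ destroys exactly $|S|+1$ edges, and therefore creates at most $|S|$ new ones. At least one new edge is incident to the point of $T$ next to $v$. That edge is not exposed, as this point is not in $Q$. Since no exposed edge is an edge of $P$, at most $|S|-1$ edges of $P-S$ are exposed. By symmetry, at most $|T|-1$ edges of $P-T$ are exposed. Hence $r-1\leq|S|+|T|-2=m-1$.
\end{proof}

By Claim~\ref{claim:Short}, we may define $L_i$ to be the line through $x_i$ and $w_i$, for $1\leq i\leq r$. Each of $L_1$ and $L_r$ contains at most $\ell-2$ points of $Q$. Every other $L_i$ passes through the interior of $\conv(P)$, and so contains at most one boundary point of $P$ besides $x_i$. Since
$$m+2(\ell-2)+(r-2)\leq6\ell-12<e(P)\enspace,$$
some boundary point $z$ of $P$ lies neither in $X$ nor on any $L_i$.

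For $y\in P-z$, let $\theta(y)\in[0,\pi]$ be the angle of the ray $zy$, measured from a line supporting $\conv(P)$ at $z$. Choose the orientation so that $\theta$ is non-decreasing along $a,x_1,\dots,x_m,b$. Since $z\notin L_i$, we have $\theta(w_i)\neq\theta(x_i)$ for $1\leq i\leq r$. In particular, $\theta(w_1)<\theta(x_1)$ and $\theta(w_r)>\theta(x_r)$. Thus for some $i<r$,
\begin{equation}
\label{eqn:Angles}
\theta(w_i)<\theta(x_i)\leq\theta(x_{i+1})<\theta(w_{i+1})\enspace.
\end{equation}
Moreover $\theta(w_{i+1})-\theta(w_i)<\pi$, since the edge $w_iw_{i+1}$ of $Q$ does not contain $z$.

Consider the five points $z,w_i,x_i,x_{i+1},w_{i+1}$, as in Figure~\ref{fig:Proof}(b). By \eqref{eqn:Angles}, each of the lines $zw_i$ and $zw_{i+1}$ has the other three points strictly on one side. So does the line $x_ix_{i+1}$, because it is the line through $S$ or through $T$, and the other three points are in $Q$. Hence these five points are the corners of a pentagon, in which $w_i,z,w_{i+1}$ are consecutive.

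Any point of $P$ interior to this pentagon is interior to $\conv(P)$, and so belongs to $Q$. Since the diagonal $w_iw_{i+1}$ is an edge of $Q$, such a point lies strictly on the same side of it as $z$. By Lemma~\ref{lem:Almost}, $P$ has a $5$-hole, which is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The case $\ell=2$ holds since any two points are collinear. For $\ell\geq3$,
$$\frac{(2\ell-1)^\ell-1}{2\ell-2}=\sum_{j=0}^{\ell-1}(2\ell-1)^j>(2\ell-1)^2>6\ell-11\enspace,$$
so the result follows from Lemma~\ref{lem:ES} and Theorem~\ref{thm:Convex}.
\end{proof}

Theorem~\ref{thm:Convex} is not far from optimal. The $(\ell-1)\times(\ell-1)$ grid has $4\ell-8$ boundary points and no $\ell$ collinear points. It has no $5$-hole, since among any five grid points two agree modulo $2$, and their midpoint is a grid point.

\medskip\noindent
\textbf{Open Problem.}
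What is the least number that can replace $6\ell-11$ in Theorem~\ref{thm:Convex}? In particular, is it $4\ell+O(1)$?

\end{document}
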